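# The Shape Topology on the Kasparov Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The group $KK(D,B)$ carries the Pimsner topology, whose Hausdorff quotient is $KL(D,B)$, and also a topology defined by the shape of $D$. The two agree when $D$ is nuclear, and Bunke has asked when they agree in general. We show that they can differ, already in $K$-homology. In fact, for a fixed $B$ they agree for all $D$ if and only if $B$ is $KK$-contractible. For a fixed suspension $D$ they agree for all $B$ if and only if $KK(D,-)=E(D,-)$. We also give a criterion for an individual pair.

## Introduction

Let $D$ and $B$ be separable $C^*$-algebras. The following facts are known.

1. $KK(D,B)$ is a separable, completely pseudometrizable group. Its topology is called the Pimsner, canonical, or condensed topology. See [17] for nuclear $D$ and [7] in general.
2. $D$ is the limit of a sequence $\{D_n\}$ with semiprojective connecting maps [1]. The kernels of the maps $KK(D,B)\to KK(D_n,B)$ define a second topology, the shape topology.
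3. Both topologies have analogues on $E(D,B)$, and these coincide [2, Proposition 4.23]; see also [3], [4]. Hence the two topologies on $KK(D,B)$ coincide if $D$ is nuclear.

Bunke [2] asks for which $D$ and $B$ they coincide, and leaves open whether they always do. This is the third of the questions he draws from his Proposition 4.23. We show that they do not, and that no nontrivial choice of $B$ avoids the failure.

Section 1 states the results that we quote. Section 2 shows that the shape topology is always the coarser one, and gives a necessary and sufficient condition for equality. Equality holds if $D$ has the lifting property, and also if $D$ has the local lifting property and $B$ is QWEP.

Section 3 concerns $Z(D,B)$, the closure of zero in the Pimsner topology. We need to know, without nuclearity, that the product of two such classes vanishes.

In Section 4 we fix the first variable. Theorem 4.2 says that
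$$
\text{the topologies agree on }KK(SD,B)\text{ for all }B\iff KK(D,-)\cong E(D,-).
$$
In Section 5 we fix the second variable. The main result, Theorem 5.2, says that
$$
\text{the topologies agree on }KK(D,B)\text{ for all }D\iff B\text{ is }KK\text{-contractible}.
$$
We finish with an explicit example in which $B=\mathbb C$.

Apart from products, multiplier algebras and algebras of bounded functions, all $C^*$-algebras are separable. The symbol $\otimes$ denotes the minimal tensor product. Kasparov products are written as compositions, from right to left.

*Note.* For bootstrap algebras, Schochet [18] compared the analytic topology with the one defined by restriction along a $KK$-filtration, and identified the closure of zero with a $\varprojlim^1$ term. Lemma 2.4 is of the same kind. The use of Kazhdan projections to defeat exactness is due to Skandalis [19] and Wassermann [21]. Non-equivariant isometries between representations of comparable dimension, as in Lemma 5.1, also appear in Moradi [14]; compare Ozawa [16].

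## 1. Facts from $KK$-theory and $E$-theory

This section fixes notation and collects the results that we take from the literature.

Write $c_0(B)=c_0(\mathbb N)\otimes B$, with inclusions $\iota_j$ and projections $p_j$. The *components* of $z\in KK(D,c_0(B))$ are the classes $p_jz$.

We use Cuntz's descriptions of $KK(D,B)$ by pairs of homomorphisms and as the set of homotopy classes $[qD,B\otimes\mathcal K]$; see [6]. The category $KK$ is triangulated by mapping cones, countable direct sums are coproducts, and $\otimes$ is exact in each variable [13]. By the universal property of $KK$, the functor $-\otimes_{\max}B$ and its natural map to $-\otimes B$ descend to $KK$.

**Theorem 1.1 (Dadarlat [7]).** *The Pimsner topology on $KK(D,B)$ is given by a separable, complete, invariant pseudometric. A sequence $x_j$ tends to $0$ if and only if it is the sequence of components of a class in $KK(D,c_0(B))$.*

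The criterion is stated in [7] with $C(\mathbb N\cup\{\infty\})\otimes B$. The form above follows by split exactness. The quotient $KL(D,B)=KK(D,B)/Z(D,B)$ is a Polish group.

**Definition 1.2 (Blackadar [1]).** A homomorphism $\alpha:A\to D$ is *semiprojective* if it has the following property. Whenever $J$ is the closure of an increasing union of ideals $J_k\subseteq C$ and $\varphi:D\to C/J$ is a homomorphism, $\varphi\alpha$ lifts to some $C/J_k$. A *shape system* for $D$ is an inductive system with limit $D$ and semiprojective connecting maps $\beta_n:D_n\to D_{n+1}$.

Every $D$ has a shape system, and the maps $\alpha_n:D_n\to D$ are semiprojective. Any semiprojective map into $D$ factors up to homotopy through some $\alpha_n$ [1].

Let $\kappa:KK\to E$ be the comparison functor. It preserves mapping cone triangles. An algebra is *$KK$-contractible* or *$E$-contractible* if its identity is zero in the respective theory.

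**Theorem 1.3 ([10]; see also [8]).**

1. *The inclusion of the kernel of a surjection into its mapping cone is an $E$-equivalence.*
2. *The functor $-\otimes_{\max}B$ descends to $E$.*
3. *If $D=\varinjlim D_n$, there is an exact sequence, natural in $B$,*
$$
0\to{\varprojlim}^1E(D_n,SB)\to E(D,B)\to\varprojlim E(D_n,B)\to0 .
$$

We abbreviate the lifting property and the local lifting property to LP and LLP.

**Theorem 1.4.**

1. *$C^*(\mathbb F_\infty)$ has the LP. The LP and the LLP pass to ideals and to tensor products with nuclear algebras* [12], [15], [9, Lemma 7.4].
2. *Every suspension is an inductive limit, with surjective connecting maps, of algebras with the LP* [9, Proposition 7.5].
3. *A completely positive contraction from a separable algebra with the LLP to a quotient of a QWEP algebra has a completely positive contractive lift. The class of QWEP algebras, separable or not, is closed under products, extensions, and tensor products with nuclear algebras* [12], [15].

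We record a standard consequence.

**Proposition 1.5.** *The map $\kappa:KK(D,B)\to E(D,B)$ is bijective if $D$ has the LP, or if $D$ has the LLP and $B$ is QWEP.*

*Proof.* Put $X=SB\otimes\mathcal K$. By [11], $KK(D,B)$ is the group of homotopy classes of completely positive contractive asymptotic morphisms from $SD$ to $X$, and $\kappa$ forgets complete positivity.

Under either hypothesis, every homomorphism
$$SD\to C_b([1,\infty),X)/C_0([1,\infty),X)$$
has a completely positive contractive lift. In the second case this holds because $C_b([1,\infty),X)$ is an extension of $\prod X$ by $\prod SX$, hence is QWEP. So $\kappa$ is onto.

Homotopies lift in the same way, and two lifts of one homomorphism are joined by a line segment. So $\kappa$ is injective. $\square$

## 2. Three topologies on $KK$

In this section we order the topologies and find conditions under which they agree. It is convenient to introduce a third one.

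**Definition 2.1.** Fix a shape system for $D$. We consider the following group topologies on $KK(D,B)$.

1. The Pimsner topology $\mathcal T_P$.
2. The shape topology $\mathcal T_{sh}$, with the subgroups $\{x:x\alpha_n=0\}$ as a base at $0$.
3. The topology $\mathcal T_E$, with the subgroups $\{x:\kappa(x\alpha_n)=0\}$ as a base at $0$.

None of them depends on the shape system. All three are first countable, so they may be compared by their null sequences. Clearly $\mathcal T_E\subseteq\mathcal T_{sh}$.

**Proposition 2.2.** *If $\alpha:A\to D$ is semiprojective, then $\alpha^*:KK(D,B)\to KK(A,B)$ has $\mathcal T_P$-open kernel and countable image. In particular $\alpha^*$ vanishes on $Z(D,B)$, and $\mathcal T_{sh}\subseteq\mathcal T_P$.*

*Proof.* We adapt the usual proof that close maps on a semiprojective algebra are homotopic [1]. Let $x_j\to0$ in $\mathcal T_P$ and put $I=B\otimes\mathcal K$. By Theorem 1.1, the $x_j$ are represented by Cuntz pairs $\varphi_j,\psi_j:D\to M(I)$ such that $(\varphi_j(a)-\psi_j(a))_j\in c_0(I)$ for each $a$. Define
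$$
h:D\to\prod_jC([0,1],M(I)),\qquad h_j(a)(t)=(1-t)\varphi_j(a)+t\psi_j(a).
$$
Then
$$
\big(h_j(ab)-h_j(a)h_j(b)\big)(t)=t(1-t)\big(\varphi_j(a)-\psi_j(a)\big)\big(\varphi_j(b)-\psi_j(b)\big).
$$
So $h$ is a homomorphism modulo the ideal $J=\bigoplus_jC_0((0,1),I)$.

Let $C=C^*(h(D),J)$, and let $J_k$ be the sum of the first $k$ summands of $J$. The map $h\alpha:A\to C/J$ lifts to some $C/J_k$. For $j>k$, the $j$-th coordinate of the lift is a homomorphism $g_j$ which agrees with $h_j\alpha$ modulo $C_0((0,1),I)$. Thus $(g_j,\psi_j\alpha)$ is a homotopy from $(\varphi_j\alpha,\psi_j\alpha)$ to a degenerate pair, and $x_j\alpha=0$.

This shows that the kernel is open. An open subgroup of a separable group is closed and has countable index. $\square$

Let $G_n$ be the image of $\alpha_n^*$, a countable discrete group. Restriction gives a continuous homomorphism of Polish groups with dense range,
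$$
\rho:KL(D,B)\longrightarrow\varprojlim G_n .
$$

**Theorem 2.3.** *$\mathcal T_{sh}=\mathcal T_P$ on $KK(D,B)$ if and only if $\rho$ is bijective.*

*Proof.* The topologies $\mathcal T_P$ and $\mathcal T_{sh}$ are pulled back from the source and the target of $\rho$. So they agree exactly when $\rho$ is a topological embedding. An embedded Polish subgroup is closed, so such an embedding is onto. Conversely, a continuous bijective homomorphism of Polish groups is open. $\square$

**Lemma 2.4.** *Let $x_j\in E(D,B)$. Suppose that for each $n$ we have $x_j\alpha_n=0$ for all large $j$. Then the $x_j$ are the components of a class in $E(D,c_0(B))$.*

*Proof.* The finite sums $\sum_j\iota_jx_j\alpha_n\in E(D_n,c_0(B))$ are compatible. By Theorem 1.3(3), they are the restrictions of a class $z'$.

Each $u_j=x_j-p_jz'$ vanishes on every $D_n$. It is therefore the $\varprojlim^1$ class of a sequence $(g_{j,n})_n$ with $g_{j,n}\in E(D_n,SB)$. Let $z''\in E(D,c_0(B))$ be the class of
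$$
\Big(\sum_{j\le n}\iota_jg_{j,n}\Big)_n .
$$
Changing finitely many terms of a sequence does not change its $\varprojlim^1$ class, so $p_jz''=u_j$. The class $z'+z''$ is as required. $\square$

**Proposition 2.5.** *Suppose that $\kappa$ is bijective on $KK(D,B)$ and on $KK(D,c_0(B))$. Then the three topologies on $KK(D,B)$ agree. This applies if $D$ has the LP, and also if $D$ has the LLP and $B$ is QWEP.*

*Proof.* Let $x_j\to0$ in $\mathcal T_E$. By Lemma 2.4, the $\kappa(x_j)$ are the components of a class $z$. Then $\kappa^{-1}(z)$ has components $x_j$, so $x_j\to0$ in $\mathcal T_P$. The last assertion follows from Proposition 1.5. $\square$

**Proposition 2.6.** *If $D$ is a suspension, then $\mathcal T_{sh}=\mathcal T_E$ on $KK(D,B)$. If in addition $D$ or $B$ is $E$-contractible, then $\mathcal T_{sh}$ is indiscrete.*

*Proof.* Let $x_j\to0$ in $\mathcal T_E$, and choose $z\in E(D,c_0(B))$ with components $\kappa(x_j)$. Fix $n$. By Theorem 1.4(2) and semiprojectivity, $\alpha_{n+1}$ factors through a homomorphism $\lambda:A\to D$, where $A$ has the LP.

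By Proposition 1.5, $z\lambda$ comes from a class in $KK(A,c_0(B))$, and the components of that class are the $x_j\lambda$. Hence $x_j\alpha_{n+1}\to0$ in the Pimsner topology of $KK(D_{n+1},B)$. Proposition 2.2, applied to $\beta_n$, gives $x_j\alpha_n=0$ for large $j$. So $x_j\to0$ in $\mathcal T_{sh}$.

Finally, $\mathcal T_E$ is indiscrete whenever $E(D,B)=0$. $\square$

## 3. The closure of zero

In this section we show that the identity of an algebra lies in the closure of zero only if it is zero.

By Theorem 1.1, $x\in Z(A,B)$ if and only if some class in $KK(A,c_0(B))$ has every component equal to $x$. It follows that $Z$ is closed under Kasparov products on either side and under $x\mapsto x\otimes1_G$.

The next statement is familiar for phantom maps of spectra [5], and there are related results for $E$-theory [3], [4]. We give a direct proof for $KK$.

**Theorem 3.1.** *If $x\in Z(A,B)$ and $x'\in Z(B,C)$, then $x'x=0$. In particular, if $1_B\in Z(B,B)$ then $B$ is $KK$-contractible.*

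*Proof.* Choose $z\in KK(A,c_0(B))$ with all components $x$, and $z'\in KK(B,c_0(C))$ with all components $x'$.

Let $s$ be the shift on $c_0(B)$, so that $s\iota_n=\iota_{n+1}$. Let $\nabla_B\in KK(c_0(B),B)$ be the unique class with $\nabla_B\iota_n=1_B$ for all $n$. Then $\nabla_Bs=\nabla_B$. The class $w=\iota_1x+sz-z$ therefore satisfies
$$
\nabla_Bw=x,\qquad p_nw=0\quad\text{for all }n .
$$

Represent $(1_{c_0}\otimes z')w$ by a homomorphism
$$
\Phi=(\Phi_{n,m}):qA\to c_0(\mathbb N\times\mathbb N)\otimes C\otimes\mathcal K .
$$
For fixed $n$, the homomorphism $(\Phi_{n,m})_m$ represents $z'p_nw=0$. It has a null-homotopy
$$
(H_{n,m})_m:qA\to c_0\big(C([0,1],C\otimes\mathcal K)\big).
$$

Let $a_1,a_2,\dots$ be dense in $qA$. Choose $f(n)$ so large that $\|H_{n,f(n)}(a_i)\|\le1/n$ for $i\le n$. Then $(H_{n,f(n)})_n$ again takes values in the $c_0$-sum, so it is a null-homotopy of $(\Phi_{n,f(n)})_n$. If $r:c_0(c_0(C))\to c_0(C)$ denotes restriction to the graph of $f$, this says that
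$$
r\,(1_{c_0}\otimes z')\,w=0 .
$$

For every $n$ we have $r(1_{c_0}\otimes z')\iota_n=\iota_np_{f(n)}z'=\iota_nx'$. Since $c_0(B)$ is a coproduct, $\nabla_C\,r\,(1_{c_0}\otimes z')=x'\nabla_B$. Hence $x'x=x'\nabla_Bw=0$. $\square$

## 4. Fixing the first variable

In this section we show that for suspensions the comparison of the two topologies is equivalent to the comparison of $KK$ with $E$.

**Lemma 4.1.** *For every $D$ there are an algebra $J$ with the LP and a class $t\in KK(J,SD)$ such that $\kappa(t)$ is invertible.*

*Proof.* Write the unitization of $D$ as a quotient of $C^*(\mathbb F_\infty)$, and let $I$ be the preimage of $D$. The contractible algebra $F=C_0([0,1),I)$ maps onto $D$ by evaluation at $0$ followed by the quotient map. The kernel $J$ has the LP by Theorem 1.4(1).

Let $Y$ be the mapping cone of $F\to D$. The inclusion $SD\to Y$ is a $KK$-equivalence, since $F$ is contractible. The inclusion $J\to Y$ is an $E$-equivalence by Theorem 1.3(1). Together they give $t$. $\square$

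**Theorem 4.2.** *The following conditions on $D$ are equivalent.*

1. *$\mathcal T_{sh}=\mathcal T_P$ on $KK(SD,B)$ for every $B$.*
2. *These two topologies on $KK(SD,B)$ have the same closure of zero for every $B$.*
3. *$KL(SD,B)=0$ for every $E$-contractible $B$.*
4. *$D$ is $KK$-equivalent to an algebra with the LP.*
5. *$\kappa:KK(D,B)\to E(D,B)$ is bijective for every $B$.*
6. *$\mathcal T_{sh}=\mathcal T_P$ on $KK(D',B)$ for every $B$ and every $D'$ that is $KK$-equivalent to $D$.*

*Proof.* The implication (1) $\Rightarrow$ (2) is trivial, and (2) $\Rightarrow$ (3) follows from Proposition 2.6.

Assume (3). Complete the class of Lemma 4.1 to an exact triangle
$$
SC\longrightarrow J\overset{t}\longrightarrow SD\overset{v}\longrightarrow C .
$$
Then $C$ and $c_0(C)$ are $E$-contractible. If $X$ is either of them, Proposition 1.5 gives $KK_*(J,X)=0$, so
$$
v^*:KK(C,X)\to KK(SD,X)
$$
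is bijective.

By (3), there is $z\in KK(SD,c_0(C))$ with all components $v$. Write $z=z'v$. Then $p_jz'v=v$, so $p_jz'=1_C$ for all $j$. Thus $1_C\in Z(C,C)$, and $C$ is $KK$-contractible by Theorem 3.1. So $t$ is a $KK$-equivalence and $D$ is $KK$-equivalent to $SJ$. This proves (4).

Proposition 1.5 gives (4) $\Rightarrow$ (5). Condition (5) is invariant under $KK$-equivalence, and by Bott periodicity it holds for $D$ exactly when it holds for $SD$. Hence Proposition 2.5 shows that (5) implies (1) and (6).

Finally, (6) with $D'=S^2D$ is condition (1) for $SD$. It gives (5) for $SD$, and hence for $D$. $\square$

**Remark 4.3.** We have not shown that equality of the topologies on all the groups $KK(D,B)$, for one algebra $D$ that is not a suspension, implies (5). This would follow if Proposition 2.6 held for every $D$, which we leave open.

## 5. Fixing the second variable

In this section we construct uncountably many $E$-contractible algebras, each with a character. We then show that, for a given $B$, the Pimsner topology detects some algebra which the shape topology cannot see.

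Let $\Gamma=SL_3(\mathbb Z)$. By property (T) there is a projection $p\in C^*(\Gamma)$ which acts in every unitary representation as the projection onto the invariant vectors [20].

Let $\ell$ be the $k$-th prime. The group $\Gamma$ acts doubly transitively on the projective plane over the field with $\ell$ elements. The functions of sum zero therefore form an irreducible representation $(\pi_k,H_k)$ of dimension $d_k=\ell^2+\ell$. By Bertrand's postulate,
$$
d_k<d_{k+1}\le4d_k .
$$
By Schur's lemma, $H_j\otimes\overline H_k$ has no nonzero invariant vectors if $j\ne k$. If $j=k$, they are the multiples of the unit vector
$$\xi_k=d_k^{-1/2}\sum_i\delta_i\otimes\overline{\delta_i},$$
where $(\delta_i)$ is any orthonormal basis of $H_k$.

Let
$$
P\subseteq\prod_k\mathcal B(\overline H_k)
$$
be generated by the unitaries $\overline\pi(g)=(\overline\pi_k(g))_k$. Let $\varepsilon_k\in KK(P,\mathbb C)$ be the class of the $k$-th coordinate. Call a set $\Omega\subseteq\mathbb N$ *admissible* if it contains all odd numbers. There are uncountably many admissible sets, and $P$ does not depend on the choice of one.

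**Lemma 5.1.** *For each admissible $\Omega$ there are an $E$-contractible algebra $N$, a homomorphism $y:N\to\mathbb C$, an algebra $G$, and a class $c\in K_0(G)$ with the following properties.*

1. *$c=(y\otimes1_G)\zeta$ for some $\zeta\in K_0(N\otimes G)$.*
2. *If $a\in KK(A,B)$ and $(1_B\otimes c)a=0$, then there is $\eta\in KK(A,B\otimes P)$ such that*
$$
(1_B\otimes\varepsilon_k)\eta=\begin{cases}a,&k\in\Omega,\\0,&k\notin\Omega.\end{cases}
$$

*Proof.* For $k\in\Omega$, let $k'$ be the next element of $\Omega$, so that $d_k<d_{k'}\le16d_k$. Choose any linear isometries $V_k:H_k\to H_{k'}$. They define an isometry $V$ of $H=\bigoplus_{k\in\Omega}H_k$. Let $\pi$ be the sum of the representations $\pi_k$ on $H$, and put
$$
T=C^*(\pi(\Gamma),V,\mathcal K(H)),\qquad Q=T/\mathcal K(H).
$$

Let $Y$ be the mapping cone of $T\to Q$. A rank one projection in $\mathcal K(H)\subseteq Y$ defines a homomorphism $u:\mathbb C\to Y$, which is an $E$-equivalence by Theorem 1.3(1). Let $N$ be the mapping cone of $u$, and let $y:N\to\mathbb C$ be its projection. Then $N$ is $E$-contractible.

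For any $X$, the algebra $Y\otimes X$ is the mapping cone of $T\otimes X\to Q\otimes X$. So it contains the ideal
$$
F(X)=\ker(T\otimes X\to Q\otimes X),
$$
naturally in $X$. Suppose that $X$ is a subalgebra of a product of matrix algebras. The coordinate maps are jointly faithful on minimal tensor products with $X$. Hence an element of $T\otimes X$ lies in $F(X)$ as soon as all its coordinates are compact operators.

Let $e\in T\otimes P$ be the image of $p$ under the representation $g\mapsto\pi(g)\otimes\overline\pi(g)$. Its $k$-th coordinate is the projection onto $\mathbb C\xi_k$ if $k\in\Omega$, and is zero otherwise. So $e\in F(P)$, and it defines a class $[e]\in K_0(Y\otimes P)$. Let $R$ be the image of $P$ in $\prod_{k\notin\Omega}\mathcal B(\overline H_k)$, with quotient map $r:P\to R$. Then
$$
(1_Y\otimes\varepsilon_1)[e]=u,\qquad(1_Y\otimes r)[e]=0.\tag{5.1}
$$

Next define homomorphisms $i_0,i_1:P\to\prod_{k\in\Omega}\mathcal B(\overline H_k\oplus\overline H_{k'})$, and an element $W$ of this product, by
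$$
i_0(b)_k=\begin{pmatrix}b_k&0\\0&0\end{pmatrix},\qquad
i_1(b)_k=\begin{pmatrix}0&0\\0&b_{k'}\end{pmatrix},\qquad
W_k=\begin{pmatrix}0&0\\\overline V_k&0\end{pmatrix}.
$$
Let $L$ be generated by $i_0(P)$, $i_1(P)$ and $W$. Put $e_\nu=(1\otimes i_\nu)(e)\in F(L)$ for $\nu=0,1$, and let
$$w=e_1(V\otimes W)e_0\in F(L).$$
The $k$-th coordinate of $w$ has rank one and sends $\xi_k$ to
$$
\big\langle(V_k\otimes\overline V_k)\xi_k,\xi_{k'}\big\rangle\,\xi_{k'}=(d_k/d_{k'})^{1/2}\,\xi_{k'} .
$$
Hence $w^*w\ge e_0/16$ and $ww^*\ge e_1/16$. The polar part of $w$ thus lies in $F(L)$ and implements an equivalence between $e_0$ and $e_1$. So
$$
(1_Y\otimes i_0)[e]=(1_Y\otimes i_1)[e]\quad\text{in }K_0(Y\otimes L).\tag{5.2}
$$

Put $\theta=(\varepsilon_1,\ [i_0]-[i_1],\ [r])$, and complete it to an exact triangle
$$
SG\longrightarrow P\overset\theta\longrightarrow\mathbb C\oplus L\oplus R\overset\gamma\longrightarrow G.\tag{5.3}
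$$
Let $c\in K_0(G)$ be the restriction of $\gamma$ to $\mathbb C$.

By (5.1) and (5.2), $(1_Y\otimes\theta)[e]=(u,0,0)$. Since $\gamma\theta=0$, we get $u\otimes c=0$ in $K_0(Y\otimes G)$. Property (1) now follows from the exact sequence
$$
K_0(N\otimes G)\xrightarrow{\,y\otimes1\,}K_0(G)\xrightarrow{\,u\otimes1\,}K_0(Y\otimes G).
$$

For (2), tensor (5.3) with $B$ and apply $KK(A,-)$. The hypothesis says that $1_B\otimes\gamma$ kills $(a,0,0)$. So $(a,0,0)=(1_B\otimes\theta)\eta$ for some $\eta$. Write $\eta_k=(1_B\otimes\varepsilon_k)\eta$, so that $\eta_1=a$.

If $k\notin\Omega$, then $\varepsilon_k$ factors through $r$, so $\eta_k=0$. If $k\in\Omega$, apply the $k$-th coordinate of $L$ to the equation $(1\otimes i_0)\eta=(1\otimes i_1)\eta$. This gives $\eta_k=\eta_{k'}$. By induction, $\eta_k=a$ for all $k\in\Omega$. $\square$

**Theorem 5.2.** *If $B$ is not $KK$-contractible, there is an algebra $D$ such that the shape topology on $KK(D,B)$ is indiscrete and the Pimsner topology is not. Consequently, the two topologies agree on $KK(D,B)$ for all $D$ if and only if $B$ is $KK$-contractible.*

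*Proof.* Choose a shape system for $B$, with maps $\beta_n:B_n\to B_{n+1}$ and $\alpha_n:B_n\to B$.

Suppose first that every $\alpha_n$ is zero in $KK$. Then the shape topology on $KK(B,B)$ is indiscrete, while $1_B\notin Z(B,B)$ by Theorem 3.1. So we may take $D=B$.

Otherwise, fix $n$ with $\alpha_n\ne0$ in $KK(B_n,B)$. For admissible $\Omega$, take $N,y,G,c,\zeta$ from Lemma 5.1, and put
$$
x_\Omega=y\otimes_{\max}1_B\in KK(N\otimes_{\max}B,\ B).
$$
We claim that $x_\Omega$ lies in the Pimsner closure of zero for at most countably many $\Omega$.

Suppose that it does for a given $\Omega$. The commuting actions of $N\otimes G$ and $B$ by multipliers give a homomorphism
$$
\mu:(N\otimes G)\otimes_{\max}B\to(N\otimes_{\max}B)\otimes G
$$
which reorders elementary tensors. The homomorphism $(x_\Omega\otimes1_G)\mu$ equals $(y\otimes1_G)\otimes_{\max}1_B$ followed by the canonical map $G\otimes_{\max}B\to B\otimes G$. By Lemma 5.1(1), therefore,
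$$
1_B\otimes c=(x_\Omega\otimes1_G)\,\mu\,(\zeta\otimes_{\max}1_B)\in Z(B,B\otimes G).
$$

Proposition 2.2 gives $(1_B\otimes c)\alpha_{n+1}=0$. Apply Lemma 5.1(2) with $a=\alpha_{n+1}$. We obtain $\eta_\Omega\in KK(B_{n+1},B\otimes P)$, and since $\alpha_{n+1}\beta_n=\alpha_n\ne0$,
$$
\Omega=\{k:(1_B\otimes\varepsilon_k)\,\eta_\Omega\,\beta_n\ne0\}.
$$
So $\Omega$ is determined by an element of the image of
$$
\beta_n^*:KK(B_{n+1},B\otimes P)\to KK(B_n,B\otimes P).
$$
This map does not depend on $\Omega$, and its image is countable by Proposition 2.2. The claim follows.

Choose an admissible $\Omega$ outside this countable family, and let $D=S^2(N\otimes_{\max}B)$. By Theorem 1.3(2), $D$ is an $E$-contractible suspension. So the shape topology on $KK(D,B)$ is indiscrete by Proposition 2.6. The product of $x_\Omega$ with the Bott equivalence does not lie in $Z(D,B)$, so the Pimsner topology is not indiscrete.

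Finally, if $B$ is $KK$-contractible then every $KK(D,B)$ is zero. $\square$

In Theorem 5.2 the map $\rho$ of Theorem 2.3 fails to be injective. It can also fail to be surjective, as the following explicit example shows.

**Example 5.3.** Let $A=C^*(SL_3(\mathbb Z))$. By property (T), each $\pi_k$ corresponds to a direct summand $M_{d_k}$ of $A$ [20]. Let $J_m$ be the sum of the first $m$ of these, and let $J$ be the closure of their union. Put
$$
D=C_0([0,1),A)\big/C_0((0,1),J).
$$
This is the mapping cone of $A\to A/J$. Let $x_j\in KK(D,\mathbb C)$ be the class of evaluation at $0$ followed by $\pi_j$.

A semiprojective map into $D$ lifts to some
$$
C_0([0,1),A)\big/C_0((0,1),J_m)\;\cong\;J_m\oplus C_0([0,1),A/J_m).
$$
For $j>m$, the representation defining $x_j$ vanishes on the first summand, and the second summand is contractible. So $x_j\to0$ in the shape topology.

Let $e\in A\otimes P$ be the image of $p$ under $g\mapsto g\otimes\overline\pi(g)$. Its $k$-th coordinate is a rank one projection in $M_{d_k}\otimes\mathcal B(\overline H_k)$. As in Lemma 5.1, it therefore defines a class $[e]\in K_0(D\otimes P)$. For any $x\in KK(D,\mathbb C)$, the integer
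$$
m_k(x)=\varepsilon_k\,(x\otimes1_P)[e]
$$
is the value of $x$ on a minimal projection of $M_{d_k}\subseteq D$. In particular $m_k(x_j)=\delta_{jk}$, so $(x_j\otimes1_P)[e]\ne0$ for every $j$.

If the $x_j$ were the components of a class $z\in KK(D,c_0)$, then
$$(z\otimes1_P)[e]\in K_0(c_0(P))=\bigoplus K_0(P)$$
would have infinitely many nonzero components. So $x_j$ does not tend to $0$ in the Pimsner topology.

Each $m_k$ is continuous for the shape topology, because $\mathbb C$ is semiprojective. It therefore extends to $\varprojlim G_n$. There the sums $\sum_j\sigma_jx_j$ converge and realize every integer sequence $(\sigma_k)$. The elements of $KK(D,\mathbb C)$ realize only countably many sequences, since $K_0(P)$ is countable. Hence $\rho$ is not onto.
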